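\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\widehat{\mathbb G}_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}

\begin{document}
\title{Irreducible components of the moduli spaces of twisted K3 surfaces}
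\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of primitively polarized K3 surfaces of degree $2d$ with a class in $H^2(X,\mu_n)$ has $n\sigma(n)$ irreducible components in every characteristic, including the characteristics dividing $2dn$. We also determine their multiplicities, the reduction modulo $p$ of each component in characteristic zero, and the number of components for Brauer classes of order $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d$ and $n$ be positive integers. Let $\cM$ be the moduli stack over $\Z$ of pairs $(X,h)$, where $X$ is a K3 surface and $h$ is a primitive ample class with $h^2=2d$. An $n$-twisted polarized K3 surface over a scheme $S$ is a triple
\[ (f:X\to S,\ h,\ \alpha),\qquad (X,h)\in\cM(S),\quad \alpha\in H^0(S,R^2f_*\mu_n), \]
with cohomology taken in the flat topology. Over an algebraically closed field, $\alpha$ is a lift to $H^2(X,\mu_n)$ of an $n$-torsion Brauer class. These triples form a Deligne--Mumford stack $\cM^n$ over $\Z$, constructed by Bragg \cite{Bragg}. Write $\sigma(n)$ for the sum of the divisors of $n$. Our main result is

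\begin{thm}\label{main}
For every algebraically closed field $k$, the stack $\cM^n\otimes k$ has $n\sigma(n)$ irreducible components. They are indexed by the quadruples
\[ \tau=(r,c,a,b),\qquad r\mid n,\quad 0\le c<n/r,\quad a,b\in\Z/r\Z. \]
In characteristic $p>0$, the multiplicity of the component $\cM_\tau$ indexed by $\tau$ is the largest power of $p$ dividing $n/r$.
\end{thm}

Over $\C$ this is a question about quadratic forms. For prime $n$ the relevant lattices were classified by van Geemen \cite{vG} and by McKinnie, Sawon, Tanimoto and V\'arilly-Alvarado \cite{MSTV}. Brakkee \cite{Brakkee} constructed the complex moduli space in which $\alpha$ is taken modulo $h$ and has order $n$, and bounded the number of its components by $n\gcd(n,2d)$. Theorem~\ref{brauer} gives the exact number in every characteristic. Bragg extended these spaces over $\Z$ and proposed the study of their fibers at the primes dividing $n$. These fibers are our main concern. At such a prime the map $\cM^n\to\cM$ is inseparable, and a component in characteristic zero can have reducible and non-reduced reduction (Theorem~\ref{reduction}).

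We rely on the following results. The second is the case $n=1$ of Theorem~\ref{main}.

\begin{thm}[Bragg, Madapusi]\label{known}\
\begin{enumerate}
\item For a family $f$ of K3 surfaces, $R^2f_*\mu_n$ is a separated group algebraic space of finite presentation. The stack $\cM^n$ is flat over $\Z$ of pure relative dimension $19$, and every generic point of $\cM^n\otimes\overline\F_p$ has finite height {\rm(\cite[\S\S2, 7]{Bragg}, see also \cite[Proposition 4.5]{BBV})}.
\item For every prime $p$, the stack $\cM\otimes\overline\F_p$ is irreducible {\rm\cite{M3}}.
\end{enumerate}
\end{thm}

It follows that the ordinary locus is dense. We attach a type $\tau$ to each ordinary point, and what has to be shown is that the monodromy is transitive on the classes of each type. This way of counting components was used for Siegel moduli spaces by de Jong \cite{dJ} and Yu \cite{Yu}. For $p\nmid 2d$ the transitivity is closely related to the irreducibility of Igusa varieties \cite{vHX,KS}. We give an argument that works for all $p$ and $d$. Like the method of Chai and Hida \cite{Chai,Hida}, it takes place at one special point. Ours is an ordinary K3 surface of Picard number $20$, on which every class in $H^2(X,\mu_{p^m})$ comes from a line bundle. We join two such classes of the same type by connected families of lattice polarized K3 surfaces, choosing lattices whose discriminant is prime to $p$.

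\section{The ordinary locus}\label{sec:ord}

In positive characteristic it suffices to treat $k=\overline\F_p$. From now on $k$ denotes this field. Put $W=W(k)$, fix an embedding $W\subset\C$, and write $n=p^mn'$ with $p\nmid n'$. On an even lattice we put $q(x)=x^2/2$. A \emph{hyperbolic pair} is a pair $e,f$ with $q(e)=q(f)=0$ and $e\cdot f=1$; it spans a hyperbolic plane $U$. The K3 lattice is denoted by $\Lambda$. A \emph{root} will mean a vector of square $-2$ that is orthogonal to $h$.

Let $X$ be an ordinary K3 surface over $k$ and put $L=H^2(X,\Z_p(1))$. We recall its Serre--Tate theory from \cite[IV.1]{AM}, \cite[II.5, II.7.2]{Illusie} and \cite[\S1]{Nygaard}.
\begin{itemize}
\item[(a)] The $\Z_p$-module $L$ is free of rank $20$ and $H^2(X,\mu_{p^m})=L/p^m$. The Kummer sequence embeds $\Pic(X)/p$ in $L/p$, so $\Pic(X)\otimes\Z_p$ is a direct summand of $L$. As $L\otimes W$ is the slope one summand of crystalline cohomology, the intersection pairing extends to a perfect pairing on $L$.
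\item[(b)] For a deformation $f$ of $X$ over an artinian local $W$-algebra $R$, the groups $R^2f_*\mu_{p^m}$ form a $p$-divisible group $\Psi$. It is an extension of $L\otimes\Q_p/\Z_p$ by the formal Brauer group, which we identify with $\mu_{p^\infty}$. The extension class is a homomorphism $t:L\to\Gm(R)$, and the fiber of $\Psi[p^m]$ over the class of $\lambda\in L$ is the scheme $z^{p^m}=t(\lambda)$.
\item[(c)] The class $t$ identifies the deformation space of $X$ with $\Hom(L,\Gm)$. A class $v\in\Pic(X)$ deforms if and only if $t(v)=1$. The point $t=1$ gives the canonical lifting of $X$ to $W$.
\end{itemize}

It is convenient to allow $h$ to be big and nef. The primitively quasi-polarized K3 surfaces of degree $2d$ form a Deligne--Mumford stack of finite type over $W$ (see \cite{M1}). Let $\cQ$ be the open substack obtained by removing the non-ordinary points of its closed fiber, and let $\cQ^n\to\cQ$ be the space $R^2f_*\mu_n$ of the universal family.

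\begin{lem}\label{basepoint}
There is a point $(X_0,h)\in\cQ(k)$ whose Picard lattice $P$ has the following properties.
\begin{enumerate}
\item $\rank P=20$, $p\nmid\disc P$, and $H^2(X_0,\mu_{p^m})=P/p^m$.
\item $h=e+df$ for a hyperbolic pair $e,f$ in $P$.
\item For every prime $\ell$, the orthogonal complement of any $s\le7$ vectors of $P\otimes\Z_\ell$ contains $U^{8-s}\otimes\Z_\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be an ordinary elliptic curve over $k$, and let $X_0$ be the minimal resolution of $(E\times E)/\pm1$. This is a K3 surface, also when $p=2$ \cite{Shioda}. Its second rational $\ell$-adic cohomology is the sum of that of $E\times E$ and the span of the exceptional curves. Hence $\rank P=20$. Moreover Frobenius has an eigenvalue that is a $p$-adic unit, so $X_0$ is ordinary. By (a) we have $P\otimes\Z_p=L$, which gives (1).

The projection to $E/\pm1$ is an elliptic fibration with a section, so $P$ contains a hyperbolic pair $e,f$. After applying a sign and an element of the Weyl group to this pair, we may assume that $e+df$ is nef. This gives (2).

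The canonical lifting embeds $P$ primitively in $\Lambda$ with corank $2$. So $P\otimes\Z_\ell$ has an even unimodular summand of rank at least $18$, and hence a summand $U^8\otimes\Z_\ell$. Every vector of $U^i\otimes\Z_\ell$ lies in a hyperbolic plane with complement $U^{i-1}\otimes\Z_\ell$. Now (3) follows by induction on $s$.
\end{proof}

We fix $X_0$, $e$ and $f$, and we identify $\Lambda$ with the second cohomology of the complex fiber of the canonical lifting. Thus $P\subset\Lambda$ and $H^2(X_0,\mu_{n'})=\Lambda/n'$.

Call a primitive sublattice $N\subset P$ \emph{admissible} if $h\in N$, $\rank N\le4$, $p\nmid\disc N$, and $N$ contains no roots. For such an $N$, let $\cQ_N\to\cQ$ classify the isometric embeddings $\iota:N\to\Pic(X)$ that are primitive on geometric fibers and satisfy $\iota(h)=h$. This morphism is separated and unramified, and it is of finite type over the locus where $h$ is ample. We also put $\cQ_{\Z h}=\cQ$.

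\begin{lem}\label{ample}
Let $N$ be admissible or equal to $\Z h$. Then $\cQ_N$ is smooth over $W$, and $h$ is ample on a dense open substack of $\cQ_N\otimes k$.
\end{lem}

\begin{proof}
Smoothness in characteristic zero is standard. At a $k$-point, $N\otimes\Z_p$ is a direct summand of $L$ by (a). By (c) the deformation space is the formal torus $\Hom(L/(N\otimes\Z_p),\Gm)$, which is smooth.

A big and nef class $h$ is ample unless the Picard lattice contains a root $\delta$. Such a $\delta$ is not in $N$, hence not in $N\otimes\Z_p$, so the equation $t(\delta)=1$ is non-trivial on the closed fiber of this torus. Thus the stack of triples $(X,\iota,\delta)$ over $k$ has smaller dimension than $\cQ_N\otimes k$, and its image contains no generic point.
\end{proof}

In particular $\cQ\otimes k$ is irreducible, by Theorem~\ref{known}(2). Define the \emph{order} of a point $(X,h,\alpha)$ of $\cQ^n$ to be the order of $\alpha$ in $H^2(X,\mu_n)/\langle h\rangle$.

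\begin{prop}\label{local}\
\begin{enumerate}
\item The morphism $\cQ^n\otimes k\to\cQ\otimes k$ is finite and flat.
\item At a $k$-point of order $r$, the complete local ring of $\cQ^n$ is
\[ W[[t_1,\dots,t_{19}]][y]/(y^{p^j}-1), \]
where $p^j$ is the largest power of $p$ dividing $n/r$.
\item The irreducible components of $\cM^n\otimes k$ correspond bijectively to the connected components of $\cQ^n\otimes k$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\cQ^n=\cQ^{p^m}\times_\cQ\cQ^{n'}$, and $\cQ^{n'}\to\cQ$ is finite \'etale. By (b), the morphism in (1) is quasi-finite and flat, with fibers of constant length. It is separated, hence finite \cite[II.1.19]{DR}.

For (2), choose a basis $h,w,\lambda_3,\dots,\lambda_{20}$ of $L$ such that the $p$-part of $\alpha$ is the class of $c_0h+p^jw$ for some $c_0\in\Z_p$. By (b) and (c), the deformation space is defined by $t(h)=1$ and $z^{p^m}=t(w)^{p^j}$. Replace the coordinate $t(w)$ by
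\begin{equation}\label{y}
y=z^{p^{m-j}}t(w)^{-1}.
\end{equation}
The second equation becomes $y^{p^j}=1$, and the $19$ coordinates $z-1$ and $t(\lambda_i)-1$ are free.

For (3), recall that $H^2(X,\mu_n)$ is finite when $X$ has finite height \cite[IV.1]{AM}. So by Theorem~\ref{known} every component of $\cM^n\otimes k$ dominates $\cM\otimes k$, and the ordinary locus is dense in $\cM^n\otimes k$. This locus is also dense in $\cQ^n\otimes k$, by (1) and Lemma~\ref{ample}. Finally, the reduced substack of $\cQ^n\otimes k$ is smooth by (2), so its connected components are irreducible.
\end{proof}

We now define the type of a triple $(X,h,\alpha)$ that is ordinary or of characteristic zero. For $r\mid n$, the inclusion $\mu_r\subset\mu_n$ identifies $R^2f_*\mu_r$ with the kernel of $R^2f_*\mu_n\to R^2f_*\mu_{n/r}$, because $R^1f_*\mu_{n/r}=0$. We write this map as $\beta\mapsto(n/r)\beta$. It gives closed immersions
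\[ i_{r,c}:\cQ^r\to\cQ^n,\qquad \beta\mapsto ch+(n/r)\beta\qquad(0\le c<n/r), \]
and likewise $\cM^r\to\cM^n$. The class $h$ generates a free direct summand of the projective $\Z/n\Z$-module $H^2(X,\mu_n)$. Hence a class $\alpha$ of order $r$ equals $i_{r,c}(\beta)$ for a unique $c$ and a unique $\beta$, and $\beta$ has order $r$. In characteristic zero, $H^2(X,\mu_r)=H^2(X,\widehat\Z(1))/r$ carries the form $q$, and we put
\[ a=\beta\cdot h,\qquad b=q(\beta)\qquad\text{in }\Z/r\Z. \]
For ordinary $X$ we compute $a$ and $b$ on a lifting of $(X,h,\beta)$ to characteristic zero. The \emph{type} of $(X,h,\alpha)$ is $\tau=(r,c,a,b)$. If $\beta$ is the class of a line bundle $v$, the canonical lifting shows that $a=v\cdot h$ and $b=q(v)$.

\begin{lem}\label{type}
The type is well defined and locally constant on $\cQ^n\otimes k$. Every type occurs at a point $(X_0,h,\alpha)$ with $\alpha\in P/n$.
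\end{lem}

\begin{proof}
By Proposition~\ref{local}, the image of $i_{r,c}$ in $\cQ^n\otimes k$ is a union of connected components. So $r$ and $c$ are locally constant. The open substack of $\cQ^r$ where the order is $r$ is smooth over $W$, by Proposition~\ref{local}(2). Thus its $k$-points lift to $W$, and each of its connected components has a connected generic fiber, on which $a$ and $b$ are constant. This proves the first statement.

For the second, Lemma~\ref{basepoint}(3) gives a hyperbolic pair $e_1,f_1$ in $P/r$ orthogonal to $e$ and $f$. Take $\beta=af+e_1+bf_1$.
\end{proof}

We obtain a decomposition
\[ \cQ^n\otimes k=\coprod_\tau\cQ^n_\tau \]
into non-empty open and closed substacks. The number of types is $\sum_{r\mid n}(n/r)r^2=n\sigma(n)$.

\section{Proof of the theorem}\label{sec:proof}

We begin over $\C$. Let $N$ be admissible or equal to $\Z h$. Let $D_N$ be one of the two components of the period domain of $N^\perp\subset\Lambda$, and let $\Gamma_N$ be the group of isometries of $\Lambda$ that fix $N$ pointwise and preserve $D_N$. By \cite[Theorems 1.12.4 and 1.14.4]{Nikulin}, the primitive embedding of $N$ in $\Lambda$ is unique up to isometry, and $N^\perp$ contains a vector of square $2$. The reflection in that vector exchanges the two components. By the Torelli theorem (see \cite{Dolgachev}), the ample locus of $\cQ_N\otimes\C$ is the quotient by $\Gamma_N$ of the complement in $D_N$ of a locally finite union of hyperplanes. This locus is dense, since $N$ contains no roots. Hence $\cQ_N\otimes\C$ is connected, with monodromy group $\Gamma_N$.

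\begin{lem}\label{witt}
Let $\beta,\beta'\in\Lambda/n$ have order $n$ modulo $N$. Suppose that $q(\beta)=q(\beta')$ and that $\beta\cdot x=\beta'\cdot x$ for all $x\in N$. Then $\beta'\in\Gamma_N\beta$.
\end{lem}

\begin{proof}
Let $\ell\mid n$, and lift $\beta,\beta'$ to $v,v'\in\Lambda\otimes\Z_\ell$. The map $u\mapsto(q(u),(u\cdot x)_{x\in N})$ is smooth at $v'$, because $\Lambda$ is unimodular and $v'$ is independent of $N$ modulo $\ell$. By Hensel's lemma we may assume that it takes the same value at $v$ and $v'$. Witt's theorem over local rings \cite[\S4]{Kneser} says that an isometry between direct summands of a unimodular quadratic module extends to the whole module. So there is an isometry $g_\ell$ of $\Lambda\otimes\Z_\ell$ that fixes $N$ and sends $v$ to $v'$.

The spinor norm of $g_\ell$ is the class of a unit. Composing with reflections in a hyperbolic plane orthogonal to $N$ and $v$, we may assume that $g_\ell$ comes from $\Spin(N^\perp)(\Q_\ell)$. Strong approximation gives an element of $\Spin(N^\perp)(\Q)$ that preserves $\Lambda$ and sends $\beta$ to $\beta'$. It preserves $D_N$, since $\Spin(N^\perp)(\mathbb R)$ is connected.
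\end{proof}

The case $N=\Z h$ proves Theorem~\ref{main} in characteristic zero, as the vectors in the proof of Lemma~\ref{type} realize all types in $\Lambda/n$.

The next proposition carries connectedness from $\C$ to $k$. Its proof is the one used for polarized K3 surfaces in \cite{M1}; compare also the results on special cycles in \cite{M3}. It rests on two known facts.
\begin{itemize}
\item[(d)] The smooth locus of $\cM\otimes W$ has a finite \'etale cover $\widetilde\cM$, defined by a spin level structure prime to $p$, on which the Kuga--Satake map extends to a quasi-finite morphism $\kappa:\widetilde\cM\to\cA$ to a Siegel moduli scheme over $W$. Indeed, $\kappa$ is the composite of the \'etale integral period map and a finite morphism. See \cite{M1} for odd $p$, and \cite{KM} and \cite[\S\S4--6]{IIK} for all $p$.
\item[(e)] For a Shimura variety of Hodge type with hyperspecial level at $p$ and small level away from $p$, the normalization of the Siegel moduli scheme in it is smooth over $W$ \cite{Kisin,KM}. Each connected component of this model has an irreducible closed fiber \cite[Corollary 4.1.11]{M2}.
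\end{itemize}

\begin{prop}\label{good}
Let $N$ be admissible, and let $\cY$ be a connected component of $\cQ_N\times_\cQ\cQ^{n'}$ that has a $k$-point. Then $\cY\otimes k$ is connected. In particular, $\cQ_N\otimes k$ is connected.
\end{prop}

\begin{proof}
The stack $\cY$ is smooth over $W$, so its ample locus is connected. Let $Y$ be a connected component of the pull-back of $\widetilde\cM$ to this locus. By Lemma~\ref{ample}, it suffices to show that $Y\otimes k$ is irreducible. The morphism $Y\to\cA$ is separated and quasi-finite. By Zariski's main theorem, $Y$ is open in the normalization $\overline Y$ of $\cA$ in $Y$.

As $Y$ has a $W$-point, $Y\otimes\C$ is connected. It is a dense open subset of $\Gamma\backslash D_N$ for a subgroup $\Gamma\subset\Gamma_N$, and $\overline Y\otimes\C=\Gamma\backslash D_N$. Put $G=\GSpin(N^\perp)$. The lattice $N^\perp$ is unimodular at $p$, and the level structures defining $Y$ are prime to $p$. Hence $\Gamma$ contains the image of $G(\Q)_+\cap K_pK^p$, with $K_p$ hyperspecial and $K^p$ sufficiently small. On $D_N$, the map $\kappa$ is induced by a symplectic representation of $G$.

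Let $\cS$ be the corresponding connected component of the model in (e) for $G$. It is finite over $\cA$, and there is a surjection $\cS\otimes\C\to\overline Y\otimes\C$ over $\cA$. There are only finitely many morphisms over $\cA$ between these two varieties. So our surjection is defined over a finite extension of $W[1/p]$, with ring of integers $W'$, say. Since $\cS\otimes W'$ is normal and $\overline Y$ is finite over $\cA$, it extends to a finite surjection $\cS\otimes W'\to\overline Y$. By (e), $\overline Y\otimes k$ is irreducible, and therefore so is $Y\otimes k$.

The last assertion is the case $n'=1$, because $\cQ_N$ is smooth over $W$ and $\cQ_N\otimes\C$ is connected.
\end{proof}

We shall build admissible lattices one vector at a time.

\begin{lem}\label{sieve}
Let $A$ and $B$ be primitive sublattices of $P$ with $\rank B\ge\rank A+2$, and suppose that $A$ contains no roots. Let $M\ge1$, and let $x\in P$ satisfy $x\notin A+\ell P$ for all primes $\ell\mid M$. Then there is $x'\in x+MB$ such that $A+\Z x'$ is primitive of rank $\rank A+1$ and contains no roots.
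\end{lem}

\begin{proof}
The map $B\to P/A$ has rank at least $2$ modulo every prime. So $P/A$ has a basis whose first two vectors lie in the image of $B$, and we may change the first two coordinates of $x$ by arbitrary multiples of $M$. Make the first coordinate large. Then make the second one prime to every prime $\ell\nmid M$ that divides the first. The image of the resulting $x'$ in $P/A$ is primitive.

A root in $A+\Z x'$ would map to a non-zero multiple of this image. As $P$ has only finitely many roots, this is impossible once the first coordinate is large enough.
\end{proof}

\begin{prop}\label{algebraic}
Every connected component of $\cQ^n\otimes k$ contains a point $(X_0,h,\alpha)$ with $\alpha\in P/n$.
\end{prop}

\begin{proof}
By Proposition~\ref{local}(1), the given component maps onto a connected component $C$ of $\cQ^{n'}\otimes k$, and $C$ maps onto $\cQ\otimes k$. Since $H^2(X_0,\mu_{p^m})=P/p^m$, it is enough to prove the statement for $C$. Choose a point $(X_0,h,\beta)$ of $C$, with $\beta\in\Lambda/n'$.

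By Lemma~\ref{sieve} there is $x\equiv f\pmod{pn'}$ such that $N=\langle h,x\rangle$ is primitive and contains no roots. Modulo $pn'$ it coincides with $\langle e,f\rangle$, so it is admissible, and $\Lambda/n'=N/n'\oplus N^\perp/n'$. Write $\beta=\beta_1+s\beta_0$, where $\beta_1\in N/n'$, $s\in\Z$, and $\beta_0\in N^\perp/n'$ has order $n'$. Let $e_1,f_1$ be a hyperbolic pair in $P/n'$ orthogonal to $N$. By Lemma~\ref{witt}, some $g\in\Gamma_N$ sends $\beta_0$ to $e_1+q(\beta_0)f_1$. Then $g\beta\in P/n'$.

Let $\iota:N\to P$ be the inclusion. Since $g$ lies in the monodromy group, the canonical liftings of $(X_0,\iota,\beta)$ and $(X_0,\iota,g\beta)$ lie on the same connected component of $\cQ_N\times_\cQ\cQ^{n'}$. Proposition~\ref{good} now shows that $(X_0,h,g\beta)\in C$.
\end{proof}

\begin{prop}\label{join}
Let $v,v'\in P$ have order $n$ in $P/(nP+\Z h)$, and suppose that
\[ v\cdot h\equiv v'\cdot h,\qquad q(v)\equiv q(v')\pmod n. \]
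Then $(X_0,h,v)$ and $(X_0,h,v')$ lie on the same connected component of $\cQ^n\otimes k$.
\end{prop}

\begin{proof}
We may assume that
\begin{itemize}
\item[$(*)$] for each prime $\ell\mid n$, the vectors $h,v,v'$ are linearly independent in $P/\ell$, and $v-v'$ is not in the radical of the pairing on $P/\ell$.
\end{itemize}
Indeed, let $e_1,f_1$ be a hyperbolic pair in $P/n$ orthogonal to $h,v,v'$, and let $v''$ be a lift of $v+e_1$. It has the same invariants as $v$. Pairing with $f_1$ shows that both $(v,v'')$ and $(v',v'')$ satisfy $(*)$.

We construct four vectors $u,w,x_1,x_2$. In this proof orthogonal complements are taken in $P$.

Since $f\cdot h=1$, there is $u\in h^\perp$ with $u\equiv v-v'\pmod n$. We add an element of $nh^\perp$ so that, modulo each prime dividing $\disc P$ but not $n$, the vector $u$ belongs to a hyperbolic pair orthogonal to $h$. Then we apply Lemma~\ref{sieve} with $A=\Z h$, $B=h^\perp$ and $M=n\,|\disc P|$. This makes $\langle h,u\rangle$ primitive of rank $2$ and free of roots. Now $u$ is not in the radical of $P/\ell$ for any prime $\ell$, so $u\cdot P=\Z$.

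From $q(v-u)\equiv q(v)$ we get $v\cdot u\equiv q(u)\pmod n$. As $u\cdot P=\Z$, there is $w\equiv v\pmod n$ with
\[ w\cdot u=q(u). \]
By $(*)$ we can apply Lemma~\ref{sieve} with $A=\langle h,u\rangle$, $B=u^\perp$ and $M=n$. So we may assume that $\langle h,u,w\rangle$ is primitive of rank $3$ and free of roots.

The pairing on $P/p$ is perfect, so there are $\xi_1,\xi_2\in P/p$ whose products with $(h,w,u)$ are $(1,0,0)$ and $(0,1,0)$. By Lemma~\ref{basepoint}(3) there are mutually orthogonal hyperbolic pairs $e_1,f_1$ and $e_2,f_2$ in $P/p$ that are orthogonal to $h,w,u,\xi_1,\xi_2$. Put
\[ \bar x_1=\xi_1+e_1-q(\xi_1)f_1,\qquad
\bar x_2=\xi_2+e_2-q(\xi_2)f_2-(\xi_1\cdot\xi_2)f_1. \]
These span a totally isotropic plane, and $h,u,w,\bar x_1,\bar x_2$ are linearly independent. Since $u\cdot P=\Z$, the $\bar x_i$ lift to vectors $x_i\in u^\perp$. Applying Lemma~\ref{sieve} twice with $B=u^\perp$ and $M=p$, we may assume that $\langle h,u,w,x_1,x_2\rangle$ is primitive of rank $5$ and free of roots.

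Put $N=\langle h,w,x_1,x_2\rangle$. Its Gram matrix modulo $p$ has the block form $\left(\begin{smallmatrix}*&I\\ I&0\end{smallmatrix}\right)$, so $N$ is admissible. Let $\iota:N\to P$ be the inclusion, and let $\iota':N\to P$ fix $h,x_1,x_2$ and send $w$ to $w-u$. The vector $u$ is orthogonal to $h,x_1,x_2$, and $q(w-u)=q(w)$. So $\iota'$ is also a primitive isometric embedding. The morphism
\[ \cQ_N\otimes k\to\cQ^n\otimes k,\qquad (X,\eta)\mapsto(X,h,\eta(w)\bmod n), \]
sends $(X_0,\iota)$ to $(X_0,h,v)$ and $(X_0,\iota')$ to $(X_0,h,v')$. Its source is connected by Proposition~\ref{good}.
\end{proof}

\begin{cor}\label{connected}
Each $\cQ^n_\tau$ is connected.
\end{cor}

\begin{proof}
The map $i_{r,c}$ is a homeomorphism from $\cQ^r_{(r,0,a,b)}$ onto $\cQ^n_{(r,c,a,b)}$, so we may assume that $r=n$. This case follows from Propositions~\ref{algebraic} and~\ref{join}.
\end{proof}

By Proposition~\ref{local}(3), the irreducible components $\cM_\tau$ of $\cM^n\otimes k$ are therefore indexed by the types. Their multiplicities are given by Proposition~\ref{local}(2). This completes the proof of Theorem~\ref{main}.

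\section{Reduction of the components and Brauer classes}\label{sec:red}

As $\cM^n$ is flat over $\Z$, its irreducible components are the closures of the loci of constant type in $\cM^n\otimes\Q$. By means of the maps $i_{r,c}$ it suffices to study those of type $(n,0,a,b)$. We denote them by $\cZ_{a,b}$. Let $\varphi$ be Euler's function.

\begin{thm}\label{reduction}
The stack $\cZ_{a,b}$ is regular at its ordinary points. The cycle of its fiber over $k$ is
\[ [\cZ_{a,b}\otimes k]=\sum\varphi(p^j)\,[\cM_{(n/p^j,\,c,\,a',\,b')}], \]
where the sum is over $0\le j\le m$, $0\le c<p^j$ and $a',b'\in\Z/(n/p^j)\Z$ such that
\[ a\equiv 2dc+p^ja',\qquad b\equiv dc^2+p^jca'+p^{2j}b'\pmod n. \]
\end{thm}

\begin{proof}
Each component of $\cZ_{a,b}\otimes k$ has dimension $19$, so it is one of the $\cM_\tau$. Fix $\tau=(r,c,a',b')$, and let $p^j$ be the largest power of $p$ dividing $n/r$. By Proposition~\ref{local}(2), at any $k$-point of type $\tau$ the stack $\cQ^n$ has $j+1$ formal branches. On the $i$-th branch $y$ is a primitive $p^i$-th root of unity, for $0\le i\le j$. Its ring $W[\zeta_{p^i}][[t_1,\dots,t_{19}]]$ is regular, and its closed fiber has multiplicity $\varphi(p^i)$.

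The point lies in the image of $i_{rp^i,c'}$ for exactly one $c'$. By the same proposition, applied to $\cQ^{rp^i}$, this image contains exactly $i+1$ of the branches. As these images increase with $i$, the generic fibers of the $j+1$ branches have distinct orders. At most one branch can therefore lie on $\cZ_{a,b}$, and regularity follows.

To identify that branch, we use a point $(X_0,h,\alpha)$ with $\alpha=ch+(n/r)v$ and $v\in P$ (Lemma~\ref{type}). Let $f:X\to\operatorname{Spec}W$ be the canonical lifting. The classes of line bundles split the extension $\Psi$ over $W$, and a splitting is unique. So in the coordinate $z$ of (b), the lift of $\alpha$ given by line bundles is $z=1$, and the other lifts are its translates by $\mu_{p^m}$. By \eqref{y}, the $i$-th branch contains the point $(X,h,\alpha+\epsilon)$, where $\epsilon\in\mu_{p^m}$ has order $p^{m-j+i}$.

The group $\Psi[p^m]$ is the finite part of the separated quasi-finite group $R^2f_*\mu_{p^m}$ over $W$. Hence the Tate module of $\mu_{p^\infty}$ is a direct summand of $\Lambda\otimes\Z_p$. The Galois group of $W[1/p]$ acts on this summand by the cyclotomic character, fixes $P$, and preserves the pairing. So the summand is isotropic and orthogonal to $P$. Since $P\otimes\Z_p$ is unimodular, it is also independent of $P$ modulo $p$. It follows that $\alpha+\epsilon$ has order $rp^i$ and that
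\[ (\alpha+\epsilon)\cdot h=2dc+\tfrac nr a',\qquad
q(\alpha+\epsilon)=dc^2+\tfrac nr ca'+\left(\tfrac nr\right)^2b'. \]
The $i$-th branch thus lies on $\cZ_{a,b}$ exactly when $n/r=p^j$, $i=j$, and the stated congruences hold.
\end{proof}

\begin{rem}
Let $n=p$. If $p\nmid 2d$, the reduction of $\cZ_{a,b}$ is irreducible unless $a^2=4db$. In that case it has two components, of multiplicities $1$ and $p-1$, as does the reduction of the modular curve $X_1(p)$ (compare \cite{DR}). If $p\mid d$, the reduction of $\cZ_{0,0}$ has $p+1$ components and all other reductions are irreducible.
\end{rem}

Finally, remove from $\cM^n$ the images of the maps $i_{r,c}$ with $r<n$. The group $\Z/n\Z$ acts on the remaining open substack by $\alpha\mapsto\alpha+sh$, which does not change the Brauer class. Let $\cB^n$ be the quotient. The coarse space of $\cB^n\otimes\C$ is Brakkee's moduli space of polarized twisted K3 surfaces of degree $2d$ and order $n$ \cite{Brakkee}.

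\begin{thm}\label{brauer}
Every geometric fiber of $\cB^n\to\operatorname{Spec}\Z$ has
\[ n\sum_{\nu\mid\gcd(n,2d)}\frac{\varphi(\nu)}{\nu} \]
irreducible components.
\end{thm}

\begin{proof}
By Theorem~\ref{main}, the components correspond to the orbits of $\Z/n\Z$ on $(\Z/n\Z)^2$ under
\[ (a,b)\mapsto(a+2ds,\ b+as+ds^2). \]
An element $s$ of order $\nu$ fixes $(a,b)$ if and only if $\nu\mid 2d$ and $\nu\mid a+ds$. It therefore has $n^2/\nu$ fixed points if $\nu\mid2d$, and none otherwise. Burnside's formula gives the result.
\end{proof}

\begin{rem}
For $n=2$ there are three components. When $d=1$, over $\C$ they correspond to the three kinds of Brauer classes found by van Geemen \cite{vG}.
\end{rem}

\end{document}
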